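\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skalar}[1]{\langle #1\rangle}
\newcommand{\eqdist}{\stackrel{\mathcal{L}}{=}}

\begin{document}

\title[Power Tails of Fixed Points of Smoothing Transformations]{Power Tails of Fixed Points of Multivariate Smoothing Transformations -- An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_N$ be random $d\times d$ matrices, let $Q$ be a random vector, and let $X$ solve the distributional equation $X\eqdist\sum_{i\le N}A_iX_i+Q$. A theorem of Buraczewski and Mentemeier asserts that
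$$\liminf_{t\to\infty}t^\beta\,\P(\skalar{u,X}>t)>0,$$
where $\beta$ is the larger root of the associated Cram\'er equation. Their proof combines precise large deviations for products of random matrices with a second moment computation on a tree.

We derive the bound, uniformly in $u$, from one linear inequality for the tail and a short induction. The only result quoted is the Schauder--Tychonoff theorem. For fixed $N$ we need no additional hypothesis. For random $N$ the original statement lacks two logarithmic moment conditions: we prove it with them, and show that it is false if either one is omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The smoothing transform}
Fix $d\ge1$, a random vector $Q\in\Rd$ and random real $d\times d$ matrices $(A_i)_{i\ge1}$ such that $N:=\max\{i: A_i\ne0\}$ is a.s.\ finite. A random vector $X$ is a \emph{fixed point of the smoothing transform} if
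\begin{equation}\label{eq:SFPE}
X~\eqdist~\sum_{i=1}^NA_iX_i+Q,
\end{equation}
where $X_1,X_2,\dots$ are copies of $X$, independent of each other and of $(Q,(A_i)_{i\ge1})$.

The tail of $X$ is governed by a log-convex function $m$, which is defined in Section~\ref{sec:notation} and equals $m(s)=\E\sum_{i\le N}|A_i|^s$ when $d=1$. Suppose that $m(\alpha)=m(\beta)=1$ with $0<\alpha<\beta$. For fixed points with moments of all orders less than $\beta$, renewal theory leads in many situations to
\begin{equation}\label{eq:lim}
\lim_{t\to\infty}t^\beta\,\P(\skalar{u,X}>t)=Kf(u)
\end{equation}
with a positive function $f$ and a constant $K\ge0$. The formula for $K$ is the expectation of a difference, so a separate argument is needed to exclude $K=0$. That argument is our subject.

\subsection{The univariate case}
For $A_i\ge0$ and $Q=0$, positivity of $K$ goes back to Guivarc'h \cite{Gui} and Liu \cite{Liu}. More general equations were treated by analytic continuation in \cite{ADM}, by implicit renewal theory and symmetrization in \cite{JO}, and by precise large deviations in \cite{BDZ}. For the analogous equation with a maximum in place of the sum, a spinal change of measure is used in \cite{BCOP}. Without branching, that is for $N=1$, Buraczewski and Damek \cite{BD} found a short proof that $K>0$ once $X$ is unbounded above. It takes the Cram\'er estimate and the Kesten--Goldie theorem as input.

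\subsection{What does this paper add?}
For $d>1$, the limit \eqref{eq:lim} was obtained in \cite{BDGM,Mirek} for nonnegative matrices and in \cite{BDMM} for invertible ones. Positivity was known in special cases, among them that of \cite{BDGM}. The general lower bound is \cite[Theorem 3.1]{BM}, and we know of no other proof of it. That proof expands \eqref{eq:SFPE} along a tree, applies the Bahadur--Rao type theorem for matrix products from \cite{BMld} to each path, and then uses inclusion--exclusion on a sparse set of vertices.

The proof below uses no tree, no change of measure, no large deviation estimate and no renewal theorem. We show that $F(x)=\P(\skalar{x,X}>1)$ is almost superharmonic for a linear operator, and compare $F$ with a difference of two eigenfunctions of this operator. The same argument covers nonnegative and invertible matrices, and fixed and random $N$. It does not use proximality, densities or nonarithmeticity.

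Several ingredients are borrowed. The construction of the eigenfunctions is that of Kesten \cite{Kesten}, see also \cite{GL,BDGM}. Events with one large summand are the starting point of \cite{BDZ,BM} as well. Unboundedness of the support plays the same role here as in \cite{GL,BM,BD}, and Lemma~\ref{lem:support} adapts the standard argument recalled in \cite[Section 3.1]{BD}. Differences of two exponentials are the classical lower barriers for KPP fronts. Condition \eqref{eq:log} is of the $L\log L$ type familiar from spinal arguments \cite{Lyons,BCOP}. What we believe to be new is the combination of Lemma~\ref{lem:step} with the induction in Section~\ref{sec:induction}, and the correction of the statement for random $N$.

\section{Notations}\label{sec:notation}
We use the Euclidean norm, and $a^*$ is the transpose of a matrix $a$. Throughout, $1<\E N<\infty$. Define a probability measure $\mu$ on matrices by
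$$\int f\,d\mu:=\frac1{\E N}\,\E\sum_{i=1}^Nf(A_i^*),$$
and let $\Gamma$ be the semigroup generated by $\supp\mu$. Let $M,M_1,M_2,\dots$ be i.i.d.\ with law $\mu$, and put $\Pi_n:=M_n\cdots M_1$. For $s\ge0$ with $\E\norm{M}^s<\infty$, set
$$m(s):=\E N\cdot\lim_{n\to\infty}\big(\E\norm{\Pi_n}^s\big)^{1/n}.$$

\subsection{Invertible matrices: Conditions (i-p,o) and (id)}
In the \emph{invertible case}, $\mu$ is a measure on $GL(d,\R)$ and we put $\cC:=\Rd$. Condition (i-p,o) requires that $\Gamma$ leave invariant neither a finite union of nonzero proper subspaces nor a proper closed convex cone, and that it contain a matrix with an algebraically simple dominant eigenvalue. Condition (id) requires that, for every unit vector $x$, the sequence $\Pi_nx/|\Pi_nx|$ visit each nonempty open subset of the sphere with positive probability, and that the law of some $\Pi_n$ dominate a positive multiple of Lebesgue measure on a ball.

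\subsection{Nonnegative matrices: Condition (C)}
A nonnegative matrix is \emph{allowable} if none of its rows or columns vanishes. In the \emph{nonnegative case}, $M$ is a.s.\ allowable, and $Q$ and $X$ take values in $\cC:=[0,\infty)^d$. Nonnegativity of $X$ is part of the setting of \cite{BM} too, see Section 1.3 and Lemma 5.1 there. Some such convention is needed, because for $Q=0$ the vector $-X$ is a fixed point along with $X$.

Condition (C) requires that all matrices in $\supp\mu$ be allowable and that $\Gamma$ contain a matrix with strictly positive entries. The measure $\mu$ is \emph{nonarithmetic} if the logarithms of the Perron eigenvalues of these positive matrices generate a dense subgroup of $\R$.

\subsection{The mean operator}
In both cases let $\cS:=\{x\in\cC:|x|=1\}$ and $\iota(a):=\min_{x\in\cS}|ax|$. Note that $M$ and $M^*$ a.s.\ map $\cC\setminus\{0\}$ into itself. For nonnegative functions $f$ on $\cC$ define
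$$Lf(x):=\E\sum_{i=1}^Nf(A_i^*x),\qquad\text{so that}\qquad L^nf(x)=(\E N)^n\,\E f(\Pi_nx).$$
We call $f$ \emph{$s$-homogeneous} if $f(tx)=t^sf(x)$ for $t\ge0$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection{The two settings for $N$}
The following alternatives are considered in \cite{BM}.
\begin{description}
\item[(N-random)] $N\ge1$. Given $N$, the matrices $A_1,\dots,A_N$ are i.i.d.\ with a law not depending on $N$. The vector $Q$ is independent of $(N,(A_i)_{i\ge1})$.
\item[(N-fixed)] $N\ge2$ is constant and the $A_i$ are bounded. The joint law of $(A_1,\dots,A_N,Q)$ is arbitrary.
\end{description}
In the first setting $\mu$ is the law of $A_1^*$. In the second it is the law of $A_1^*$ after a uniform random relabelling of the matrices. Hence $\mu$ and $m$ are the same as in \cite{BM}.

\section{Statement of Results}

\begin{thm}\label{thm:main}
Suppose that the following hold.
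\begin{enumerate}
\item One of (N-random) and (N-fixed).
\item One of the geometric conditions
\begin{enumerate}
\item[(Ga)] we are in the nonnegative case, and $\mu$ is nonarithmetic and satisfies (C);
\item[(Gb)] we are in the invertible case, and $\mu$ satisfies (i-p,o) or (id).
\end{enumerate}
\item All of the moment conditions
\begin{enumerate}
\item[(M1)] for some $0<\alpha<\beta$ and $\varepsilon>0$,
$$m(\alpha)=m(\beta)=1,\qquad\E|Q|^{\beta+\varepsilon}<\infty,\qquad\E\norm{M}^{\beta+\varepsilon}\iota(M)^{-\varepsilon}<\infty;$$
\item[(M2)] $X$ solves \eqref{eq:SFPE}, is not a.s.\ constant, and $\E|X|^s<\infty$ for $0<s<\beta$;
\item[(M3)] $\E N\log N<\infty$ and $\E\norm{M}^\beta\log^+\norm{M}<\infty$.
\end{enumerate}
\end{enumerate}
Then there is $c>0$ such that
\begin{equation}\label{eq:main}
\P(\skalar{u,X}>t)\ge c\,t^{-\beta}\qquad\text{for all }u\in\cS\text{ and }t\ge1.
\end{equation}
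\end{thm}

In particular $K>0$ whenever \eqref{eq:lim} holds. Apart from (M3), the hypotheses are those of \cite[Theorem 3.1]{BM}. Under (N-fixed), (M3) is automatic. Under (N-random) it is an additional assumption, and \emph{without it the statement in \cite{BM} is false}. This is a consequence of the next result.

\begin{prop}\label{prop:necessary}
Let $d=1$ and $Q=1$. Assume (N-random), with $A_1>0$ and $m(\alpha)=m(\beta)=1$ for some $0<\alpha<\beta<1$. Then there is $X\ge0$ satisfying (M2). If (M3) fails, then $\liminf_{t\to\infty}t^\beta\,\P(X>t)=0$.
\end{prop}

In Section~\ref{sec:necessary} we turn this into counterexamples in every dimension, one for each half of (M3). There is a counterexample for \emph{every} law of $N$ with $\E N\log N=\infty$, so no weaker condition on that law would do. We make no claim about other individual models that violate (M3).

Theorem~\ref{thm:main} is a special case of a result that allows any dependence between $N$, $Q$ and the $A_i$. It removes the case distinction discussed in \cite[Remark 3.2]{BM}. Put
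$$R_i:=\norm{A_i}+|Q|+\sum_{j\le N,\,j\ne i}|A_jX_j|.$$

\begin{thm}\label{thm:general}
In the nonnegative or the invertible case, let $m(\alpha)=m(\beta)=1$ for some $0<\alpha<\beta$, and let $X$ be a solution of \eqref{eq:SFPE} that is not a.s.\ constant. Assume that
\begin{equation}\label{eq:G}
\text{for all }x,y\in\cS\text{ there is }a\in\Gamma\text{ with }\skalar{ax,y}>0,
\end{equation}
and that
\begin{equation}\label{eq:log}
\E\sum_{i=1}^N\norm{A_i}^\beta\log(1+R_i)<\infty.
\end{equation}
Then \eqref{eq:main} holds for some $c>0$.
\end{thm}

\subsection{Structure of the paper}
The hypotheses of Theorem~\ref{thm:general} are in force in Sections~\ref{sec:eigen}--\ref{sec:induction}. Section~\ref{sec:eigen} provides two eigenfunctions of $L$, and Section~\ref{sec:first} two estimates for the tail of $X$. The induction in Section~\ref{sec:induction} combines them and proves Theorem~\ref{thm:general}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:necessary}, on the need for (M3), is independent of the rest.

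\begin{rem}
Conditions like (M3) are used tacitly in \cite{BM}. Section 5.1 there takes $m'(\beta)$ to be finite. For $d=1$ this is the second half of (M3), whereas the last condition in (M1) then says only that $\E|M|^\beta<\infty$. In the proof of Lemma 6.2 there, the mean number of pairs of vertices with a given last common ancestor is treated as a product of means, although it carries the factor $\E N(N-1)$.
\end{rem}

\section{Homogeneous eigenfunctions}\label{sec:eigen}

\subsection{Construction}
The first lemma is well known, and we include its short proof. For $d=1$ one can take $h_s(x)=|x|^s$. We use the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

\begin{lem}\label{lem:eigen}
For $0<s\le\beta$ there is a continuous $s$-homogeneous function $h_s$ on $\cC$ with $h_s(x)\asymp|x|^s$ and $Lh_s=m(s)h_s$. Moreover $m(s)>0$.
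\end{lem}

\begin{proof}
Extend each continuous function $f$ on $\cS$ to an $s$-homogeneous function on $\cC$, and put $Pf(y):=\E f(M^*y)$ for $y\in\cS$. Then $Pf$ is continuous, and $P1>0$ on $\cS$. So $\nu\mapsto\nu P/\nu(P1)$ is a weakly continuous self-map of the set of probability measures on $\cS$. Let $\nu$ be a fixed point, so that $\nu P=k\nu$ with $k>0$. Define
$$h_s(x):=\int_\cS|\skalar{x,y}|^s\,\nu(dy).$$
Since $\skalar{Mx,y}=\skalar{x,M^*y}$, we have $\E h_s(Mx)=kh_s(x)$.

Suppose that $h_s(x)=0$ for some $x\in\cS$. By continuity $h_s(ax)=0$ for all $a\in\supp\mu$, and by iteration for all $a\in\Gamma$. Then $\skalar{ax,y}=0$ for all $a\in\Gamma$ and $y\in\supp\nu$, contrary to \eqref{eq:G}. Hence $h_s(x)\asymp|x|^s$ on $\cC$. As $\cC$ contains the standard basis vectors $e_j$, we get $\E\norm{\Pi_n}^s\asymp\sum_j\E h_s(\Pi_ne_j)\asymp k^n$. Thus $m(s)=k\,\E N$.
\end{proof}

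\begin{lem}\label{lem:convex}
For $\gamma:=(\alpha+\beta)/2$ we have $m(\gamma)<1$.
\end{lem}

\begin{proof}
The function $f:=\sqrt{h_\alpha h_\beta}$ is $\gamma$-homogeneous. Scale $h_\gamma$ so that $h_\gamma\le f$, with equality at some $u\in\cS$. By the Cauchy--Schwarz inequality,
$$m(\gamma)^nf(u)=L^nh_\gamma(u)\le L^nf(u)\le\sqrt{L^nh_\alpha(u)\,L^nh_\beta(u)}=f(u).$$
If $m(\gamma)\ge1$, equality holds throughout, which forces $(h_\beta/h_\alpha)(\Pi_nu)=(h_\beta/h_\alpha)(u)$ a.s. Then $|\Pi_nu|$ is a.s.\ bounded below by a positive constant not depending on $n$. So $h_\beta(u)=(\E N)^n\,\E h_\beta(\Pi_nu)\to\infty$, which is absurd.
\end{proof}

From now on write $h:=h_\beta$, $g:=h_\gamma$ and $\theta:=m(\gamma)$. Thus
\begin{equation}\label{eq:hg}
Lh=h,\qquad Lg=\theta g,\qquad0<\theta<1.
\end{equation}
Since $h\asymp|x|^\beta$ and $g\asymp|x|^\gamma$, there is $c_0$ such that, for $x\in\cC\setminus\{0\}$ and $a\in\Gamma$,
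\begin{equation}\label{eq:c0}
h(ax)\le c_0\norm{a}^\beta h(x),\qquad g(x)\le c_0|x|^{\gamma-\beta}h(x).
\end{equation}

\subsection{Outline of the proof}
Put
$$F(x):=\P(\skalar{x,X}>1),\qquad x\in\cC.$$
We want $F$ to dominate a positive multiple of $h$ on the unit ball. The function $h-\theta^ng$ is negative near the origin. So for any fixed $n$, a bound $DF\ge h-\theta^ng$ on the ball, with some constant $D$, needs only that $X$ be unbounded in every direction. If $F\ge LF$ were true, and if we could ignore the restriction to the ball, applying $L$ would improve this bound to $DF\ge h-\theta^{n+1}g$ with the same $D$, and iteration would give $DF\ge h$. We prove an approximate form of $F\ge LF$ whose errors are summable in $n$.

\section{First estimates}\label{sec:first}
The first lemma starts the induction.

\begin{lem}\label{lem:support}
For every $\eta\in(0,1)$, we have $\inf\{F(x):x\in\cC,\ \eta\le|x|\le1\}>0$.
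\end{lem}

\begin{proof}
Let $\Sigma\subset\cC$ be the support of the law of $X$, and consider the semigroup
$$\Gamma_0:=\{a\in\Gamma:\ a^*\Sigma+b\subset\Sigma\text{ for some }b\in\cC\}.$$

\textsc{Step 1}: \emph{$\Gamma_0$ is dense in $\Gamma$.} Put $B_i:=Q+\sum_{j\le N,\,j\ne i}A_jX_j\in\cC$. On $\{i\le N\}$ we have $A_iX_i+B_i\in\Sigma$ a.s., and $X_i$ is independent of $(N,A_i,B_i)$. By Fubini's theorem, a.s.\ on $\{i\le N\}$ the closed set $\{y:A_iy+B_i\in\Sigma\}$ has full measure for the law of $X$. It then contains $\Sigma$, so $A_i^*\in\Gamma_0$. Hence the closure of $\Gamma_0$ contains $\supp\mu$, and therefore $\Gamma$.

\textsc{Step 2}: \emph{$\Sigma$ is unbounded.} Suppose that it is bounded. In the invertible case choose $z\ne0$ in $\Sigma-\Sigma$; then $a^*z\in\Sigma-\Sigma$ for $a\in\Gamma_0$. In the nonnegative case choose $z\ne0$ in $\Sigma$; then $|a^*z|\le|a^*z+b|$, where $a^*z+b\in\Sigma$. In both cases $\sup_{a\in\Gamma}|a^*z|<\infty$ by Step 1. Therefore
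$$w(x):=\sup_{a\in\Gamma}|\skalar{ax,z}|$$
is a finite seminorm. It is positive on $\cS$ by \eqref{eq:G}, and $w(ax)\le w(x)$ for $a\in\Gamma$. So the orbit $\Gamma u$ of any $u\in\cS$ is bounded, and $h\le Cg$ on this orbit for some $C$. But then $h(u)=L^nh(u)\le C\theta^ng(u)\to0$, a contradiction.

\textsc{Step 3}. Choose $y_n\in\Sigma$ with $|y_n|\to\infty$ and $y_n/|y_n|\to y\in\cS$. Let $x\in\cC\setminus\{0\}$. By \eqref{eq:G} and Step 1 there is $a\in\Gamma_0$ with $\skalar{ax,y}>0$. With the corresponding $b$, the points $a^*y_n+b$ lie in $\Sigma$ and $\skalar{x,a^*y_n+b}\to\infty$. Thus $F(x)>0$. By Fatou's lemma $F$ is lower semicontinuous, so it attains its infimum on the compact set in question.
\end{proof}

The second lemma is the approximate form of $F\ge LF$.

\begin{lem}\label{lem:step}
Let $T\ge1$ and $\lambda:=(1+1/T)^{-1}$. For $x\in\cC$ with $|x|\le T^{-2}$,
$$F(x)\ \ge\ \E\sum_{i=1}^N\ind{R_i\le T}\,F(\lambda A_i^*x).$$
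\end{lem}

\begin{proof}
Consider the events
$$E_i:=\big\{i\le N,\ R_i\le T,\ \skalar{x,A_iX_i}>1+1/T\big\}.$$
On $E_i$ we have
$$|\skalar{x,Q}|+\sum_{j\le N,\,j\ne i}|\skalar{x,A_jX_j}|\le|x|R_i\le1/T.$$
So the $E_i$ are pairwise disjoint, and each of them implies $\skalar{x,\sum_{j\le N}A_jX_j+Q}>1$. By \eqref{eq:SFPE}, $F(x)\ge\sum_i\P(E_i)$. Since $X_i$ is independent of $(N,A_i,R_i)$, we have $\P(E_i)=\E\big[\ind{i\le N,\,R_i\le T}F(\lambda A_i^*x)\big]$.
\end{proof}

\section{Induction over scales}\label{sec:induction}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $r>1$ so close to $1$ that $\varrho:=\theta r^{2(\beta-\gamma)}<1$. For $n\ge1$ put
$$\varepsilon_n:=\E\sum_{i=1}^N\norm{A_i}^\beta\ind{R_i>r^n},\qquad\delta_n:=\beta r^{-n}+c_0\varepsilon_n+c_0\varrho^n.$$
Since $\sum_{n\ge1}\ind{R_i>r^n}\le\log(1+R_i)/\log r$, condition \eqref{eq:log} gives $\sum_n\delta_n<\infty$. Fix $n_0$ with $\sum_{n\ge n_0}\delta_n\le1/2$, and define $\kappa_{n_0}:=1$ and $\kappa_{n+1}:=\kappa_n-\delta_n$. Then $1/2\le\kappa_n\le1$.

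We claim that there is $D>0$ such that, for all $n\ge n_0$,
\begin{equation}\label{eq:claim}
DF(x)\ \ge\ \kappa_nh(x)-\theta^ng(x)\qquad\text{for all }x\in\cC\text{ with }|x|\le1.
\end{equation}
The function $h-\theta^{n_0}g$ is bounded on the unit ball, and it is nonpositive near $0$ because $\gamma<\beta$. So Lemma~\ref{lem:support} provides $D$ such that \eqref{eq:claim} holds for $n=n_0$. Keep this $D$, assume \eqref{eq:claim} for some $n$, and let $x\in\cC$ with $|x|\le1$.

\medskip
\textsc{Case} $|x|>r^{-2n}$. By \eqref{eq:c0}, $\theta^ng(x)\le c_0\varrho^nh(x)\le\delta_nh(x)$. So \eqref{eq:claim} already gives $DF(x)\ge\kappa_{n+1}h(x)$.

\medskip
\textsc{Case} $|x|\le r^{-2n}$. Apply Lemma~\ref{lem:step} with $T=r^n$. On $\{R_i\le r^n\}$ we have $|\lambda A_i^*x|\le1$, so \eqref{eq:claim} applies at the point $\lambda A_i^*x$. Using homogeneity and $\lambda\le1$, and then \eqref{eq:hg} and \eqref{eq:c0}, we obtain
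\begin{align*}
DF(x)\ &\ge\ \kappa_n\lambda^\beta\,\E\sum_{i=1}^N\ind{R_i\le r^n}h(A_i^*x)-\theta^nLg(x)\\
&\ge\ \kappa_n\lambda^\beta(1-c_0\varepsilon_n)\,h(x)-\theta^{n+1}g(x)\\
&\ge\ \kappa_{n+1}h(x)-\theta^{n+1}g(x).
\end{align*}
The last line holds because $1-\beta r^{-n}\le\lambda^\beta\le1$ and $0\le\kappa_n\le1$.

\medskip
This proves \eqref{eq:claim} for $n+1$. Letting $n\to\infty$, we get $F(x)\ge h(x)/(2D)$ for $|x|\le1$. For $x=u/t$ this is \eqref{eq:main}, with $c=\min_\cS h/(2D)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the two conditions of Theorem~\ref{thm:general}.

\emph{Condition \eqref{eq:G}.} Under (C), take for $a$ a matrix with strictly positive entries. Under (id), use the open set of unit vectors $v$ with $\skalar{v,y}>0$. Under (i-p,o), suppose that $\skalar{ax,y}\le0$ for all $a\in\Gamma$. The closed convex cone $V$ generated by $\Gamma x$ is $\Gamma$-invariant, is not $\{0\}$, and does not contain $y$. The subspaces $V\cap(-V)$ and $V-V$ are invariant, so they equal $\{0\}$ and $\Rd$ respectively. Thus $V$ is a proper invariant cone, which is excluded.

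\emph{Condition \eqref{eq:log}.} Fix $0<p<\min\{1,\beta\}$. Then $|Q|$, $|X|$ and $\norm{M}$ have finite moments of order $p$. Under (N-fixed) the $A_i$ are bounded and $\E R_i^p<\infty$, which suffices. Under (N-random), Jensen's inequality and the subadditivity of $t\mapsto t^p$ give, on $\{i\le N\}$,
\begin{align*}
\E\big[\log(1+R_i)\,\big|\,N,A_i\big]&\le\frac1p\log\big(1+\norm{A_i}^p+\E|Q|^p+N\,\E\norm{M}^p\,\E|X|^p\big)\\
&\le C\big(1+\log^+\norm{A_i}+\log N\big).
\end{align*}
So the expectation in \eqref{eq:log} is at most
$$C\,\E N\cdot\E\big[\norm{M}^\beta(1+\log^+\norm{M})\big]+C\,\E[N\log N]\cdot\E\norm{M}^\beta,$$
which is finite by (M3).
\end{proof}

\begin{rem}
Under (N-random), the first half of (M3) often follows from (M2). Let $Y$ be the right-hand side of \eqref{eq:SFPE}. Under (Ga) with $\beta>1$, we have $|\E[Y\,|\,N]|\ge N|\E A_1X_1|$ and $\E A_1X_1\ne0$. Under (Gb) with $\beta>2$, we have $\E[|Y|^2\,|\,N]\ge N\,\E|A_1X_1-\E A_1X_1|^2$, and the last factor is positive. In both cases Jensen's inequality and (M2) give $\E N^q<\infty$ for some $q>1$. The second half of (M3) holds whenever $\norm{M}$ has a finite moment of some order larger than $\beta$.
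\end{rem}

\section{Necessity of the logarithmic moments}\label{sec:necessary}
For $N=1$, it is known from Kevei \cite{Kevei} that $\E A_1^\beta\log^+A_1=\infty$ changes the order of the tail. The following Laplace transform computation handles both halves of (M3) at once.

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
Here $m(s)=\E N\,\E A_1^s$ is strictly convex, so $m<1$ on $(\alpha,\beta)$ and $\P(A_1>1)>0$. Take a Galton--Watson tree with offspring law that of $N$, and put i.i.d.\ copies of $A_1$ on its edges. Let $X$ be the sum, over all vertices, of the product of the weights on the path from the root. For $s\in(\alpha,\beta)$, subadditivity gives $\E X^s\le\sum_{n\ge0}m(s)^n<\infty$. Splitting at the root shows that $X$ solves \eqref{eq:SFPE}. It is not constant, because $X\ge1$ and $\P(A_1>1)>0$. So (M2) holds.

For $z>0$ and $p\in[0,1]$ put
$$\varphi(z):=1-\E e^{-zX},\qquad\psi(z):=\E\varphi(zA_1),\qquad G(p):=\E\big[(1-p)^N-1+Np\big].$$
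The function $G$ is bounded and nondecreasing, and $G(p)\ge\E(Np-1)^+$. Equation \eqref{eq:SFPE} reads $1-\varphi(z)=e^{-z}\,\E(1-\psi(z))^N$. Since $1-vw\le(1-v)+(1-w)$ for $v,w\in[0,1]$, it follows that
$$\varphi(z)+G(\psi(z))\le1-e^{-z}+\E N\,\psi(z).$$
For $0<s<1$ we have $\int_0^\infty(1-e^{-zy})z^{-s-1}dz=c_sy^s$, where $c_s$ is positive and continuous in $s$. Integrating against $z^{-s-1}dz$, we obtain
\begin{equation}\label{eq:mellin}
(1-m(s))\,\E X^s+\frac1{c_s}\int_0^\infty G(\psi(z))\,z^{-s-1}dz\ \le\ 1,\qquad\alpha<s<\beta.
\end{equation}
Both terms on the left are nonnegative.

Suppose that the lower limit in the proposition is positive. Then $\P(X>t)\ge ct^{-\beta}$ for all $t\ge1$ and some $c>0$. We deduce (M3).

First, $\E X^s\ge cs/(\beta-s)$. So by \eqref{eq:mellin} the quotient $(m(\beta)-m(s))/(\beta-s)$ stays bounded as $s\uparrow\beta$. By monotone convergence its limit is $\E N\,\E A_1^\beta\log A_1$. Hence $\E A_1^\beta\log^+A_1<\infty$.

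Second, for $z\le1$,
$$\psi(z)\ge\P(A_1>1)\,\varphi(z)\ge\P(A_1>1)(1-e^{-1})\,\P(X>1/z)\ge c'z^\beta$$
with $c'>0$. Letting $s\uparrow\beta$ in \eqref{eq:mellin} gives $\int_0^1G(c'z^\beta)z^{-\beta-1}dz<\infty$. Substituting $p=c'z^\beta$, we conclude that
$$\infty>\int_0^1\frac{G(p)}{p^2}\,dp\ \ge\ \E\int_{1/N}^1\frac{Np-1}{p^2}\,dp=\E[N\log N-N+1].$$
Hence $\E N\log N<\infty$.
\end{proof}

\subsection{Counterexamples}
Let $N\ge1$ have any law with $1<\E N<\infty$. For $e<T\le\infty$, let $V$ have density proportional to $v^{-3/2}(\log v)^{-2}$ on $(e,T)$. Take $Q=1$ and i.i.d.\ weights distributed as $A_1=bV$, where $b:=(\E N\,\E V^{1/2})^{-2}$. Then $m(1/2)=1$, and the left derivative of $m$ at $1/2$ is
$$\log b+\frac{\E V^{1/2}\log V}{\E V^{1/2}}.$$
This is $+\infty$ for $T=\infty$, and positive for all large finite $T$. For such $T$, since $m(0)=\E N>1$, there is $\alpha\in(0,1/2)$ with $m(\alpha)=1$. With $\beta=1/2$ and $X$ from Proposition~\ref{prop:necessary}, conditions (N-random), (Ga), (M1) and (M2) all hold.

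If $T<\infty$ and $\E N\log N=\infty$, only the first half of (M3) fails. If $T=\infty$ and $N$ is bounded, only the second half fails. In both cases $\liminf_{t\to\infty}t^\beta\,\P(X>t)=0$.

For $d>1$, let $J$ be the matrix with all entries $1/d$, and let $\mathbf 1=(1,\dots,1)$. Replace $A_i$, $Q$ and $X$ by $A_iJ$, $\mathbf 1$ and $X\mathbf 1$. Since $J\mathbf 1=\mathbf 1$, $J^2=J$ and $\iota(J)>0$, the same four conditions hold with the same function $m$. The lower limit of $t^\beta\,\P(\skalar{u,X\mathbf 1}>t)$ is then $0$ for every $u\in\cS$.

\begin{thebibliography}{99}

\bibitem{ADM} G.~Alsmeyer, E.~Damek and S.~Mentemeier, \emph{Precise tail index of fixed points of the two-sided smoothing transform}, in: Random Matrices and Iterated Random Functions, Springer Proc. Math. Stat. 53 (2013), 229--251.

\bibitem{BCOP} B.~Basrak, M.~Conroy, M.~Olvera-Cravioto and Z.~Palmowski, \emph{Importance sampling for maxima on trees}, arXiv:2004.08966.

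\bibitem{BD} D.~Buraczewski and E.~Damek, \emph{A simple proof of heavy tail estimates for affine type Lipschitz recursions}, Stochastic Process. Appl. 127 (2017); arXiv:1604.06943.

\bibitem{BDGM} D.~Buraczewski, E.~Damek, Y.~Guivarc'h and S.~Mentemeier, \emph{On multidimensional Mandelbrot cascades}, J. Difference Equ. Appl. 20 (2014); arXiv:1109.1845.

\bibitem{BDMM} D.~Buraczewski, E.~Damek, S.~Mentemeier and M.~Mirek, \emph{Heavy tailed solutions of multivariate smoothing transforms}, Stochastic Process. Appl. 123 (2013); arXiv:1206.1709.

\bibitem{BDZ} D.~Buraczewski, E.~Damek and J.~Zienkiewicz, \emph{Precise tail asymptotics of fixed points of the smoothing transform with general weights}, Bernoulli 21 (2015), 489--504.

\bibitem{BM} D.~Buraczewski and S.~Mentemeier, \emph{Precise tail asymptotics for attracting fixed points of multivariate smoothing transformations -- complete proof}, arXiv:1502.02397.

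\bibitem{BMld} D.~Buraczewski and S.~Mentemeier, \emph{Precise large deviation results for products of random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 1474--1513.

\bibitem{Gui} Y.~Guivarc'h, \emph{Sur une extension de la notion de loi semi-stable}, Ann. Inst. H. Poincar\'e Probab. Statist. 26 (1990), 261--285.

\bibitem{GL} Y.~Guivarc'h and \'E.~Le Page, \emph{Spectral gap properties and asymptotics of stationary measures for affine random walks}, arXiv:1204.6004.

\bibitem{JO} P.~R.~Jelenkovi\'c and M.~Olvera-Cravioto, \emph{Maximums on trees}, Stochastic Process. Appl. 125 (2015); arXiv:1405.6265.

\bibitem{Kesten} H.~Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. 131 (1973), 207--248.

\bibitem{Kevei} P.~Kevei, \emph{A note on the Kesten--Grincevi\v{c}ius--Goldie theorem}, Electron. Commun. Probab. 21 (2016), no.~51.

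\bibitem{Liu} Q.~Liu, \emph{On generalized multiplicative cascades}, Stochastic Process. Appl. 86 (2000), 263--286.

\bibitem{Lyons} R.~Lyons, \emph{A simple path to Biggins' martingale convergence for branching random walk}, in: Classical and Modern Branching Processes, IMA Vol. Math. Appl. 84 (1997), 217--221.

\bibitem{Mirek} M.~Mirek, \emph{On fixed points of a generalized multidimensional affine recursion}, Probab. Theory Related Fields 156 (2013); arXiv:1111.1756.

\end{thebibliography}

\end{document}
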